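\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\ALG}{\ensuremath{\mathbb{A}}}
\newcommand{\ALGB}{\ensuremath{\mathbb{B}}}
\newcommand{\DC}{\ensuremath{\textsc{Dc}}}
\newcommand{\LDC}{\ensuremath{\textsc{Ldc}}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\cu}{c_{\mathrm{u}}}
\newcommand{\cl}{c_{\mathrm{l}}}

\begin{document}

\title{A Short Proof of the Optimality of Lazy Double Coverage\\
under Relative Worst Order Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boyar, Irani, and Larsen proved that Lazy Double Coverage is optimal under
Relative Worst Order Analysis for two servers on three collinear points.
This paper gives a short, self-contained proof of their theorem. The idea is
to add the worst order costs of two sequences. One is bounded by the maximum
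of two numbers and the other by their minimum, while the competing algorithm
pays for their sum. No worst ordering has to be determined, and nothing from
Competitive Analysis is needed. The argument also shows more: whatever factor
an online algorithm gains over Lazy Double Coverage on some inputs, it loses
at least that factor on others.
\end{abstract}

\section{Introduction}

Competitive Analysis~\cite{ST85} judges an online algorithm against an optimal
offline algorithm. {\em Relative Worst Order Analysis}~\cite{BF07,BFL07}
instead sets two online algorithms against each other. Both receive the same
multiset of requests, and each is charged for the order that suits it least.
An algorithm is {\em optimal} if no such comparison favors another online
algorithm over it.

Boyar, Irani, and Larsen~\cite{BIL15} tested several quality measures on the
{\em baby server problem}, which has two servers and three request points on a
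line. Besides ranking particular algorithms under each measure, they proved
that Lazy Double Coverage (\LDC) is optimal under Relative Worst Order
Analysis~\cite[Theorem~11]{BIL15}. This was the first result of its kind for
any problem (see the survey~\cite{BFL18}), and it is the theorem we reprove.
We know of no earlier proof other than theirs.

The original proof begins by identifying a worst ordering of every sequence
for \LDC. Given a sequence on which a competitor does better than \LDC, it
extracts a second sequence using the {\em cruel adversary}, which always
requests a point the competitor has left uncovered. It then aligns the worst
orderings of the two sequences and accounts for the leftover requests, in one
balanced and three unbalanced cases. Finally, it uses the Competitive Ratio
of Double Coverage~\cite{CKPV91} to exclude weak comparability.

We keep two ideas from~\cite{BIL15}. One is to run the adversary until it
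exhausts one type of request. The other is to bound the cost of \LDC{} in
terms of the scarcest type of request; our Lemma~\ref{upper} is a version of
the upper bound in~\cite[Lemma~5]{BIL15}, proved here by a direct count.
The new step is to {\em add} the bounds for the two sequences. The identity
$\max\{u,v\}+\min\{u,v\}=u+v$ then takes the place of the worst orderings,
their alignment, and the four cases. The resulting inequality excludes
comparability and weak comparability at once.

\section{Preliminaries}

This section fixes the problem, the algorithm, and the measure, all as
in~\cite{BIL15}.

\subsection{The Server Problem}

\begin{definition}
In the {\em baby server problem}, requests are made to the points $A=-1$,
$B=0$, and $C=d$ of the real line, where $d\geq 2$ is an integer. Two servers
start on $A$ and $C$. An algorithm answers each request by moving servers so
that one of them stands on the requested point. Its cost is the total distance
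moved.
\end{definition}

We write $\ALG(I)$ for the cost of an algorithm \ALG{} on a request
sequence~$I$.

\subsection{Server Algorithms}
\label{algorithms}

All algorithms are deterministic and online. They may move both servers, to
any points of the line. By exchanging the names of the servers whenever they
pass each other, we may speak of a {\em left} and a {\em right} server without
changing the cost~\cite{CKPV91}.

On a request strictly between its servers, Double Coverage
(\DC)~\cite{CKPV91} advances both at equal speed until one arrives. Any other
request is served by the server on that side. The lazy version, \LDC, runs
\DC{} on two {\em virtual} servers. It moves a real server only when the
requested point has none. In that case it uses the real server whose virtual
counterpart is now on the request, choosing the nearer one if both qualify.

For the baby server problem, this amounts to keeping a counter $h$, the
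distance from $B$ to the right virtual server. Initially $h=d$, and the rules
are as follows.
\begin{itemize}
\item On a request to $A$, the left server goes to, or stays on, $A$.
\item On a request to $C$, the right server goes to, or stays on, $C$, and
$h$ is reset to~$d$.
\item On a request to $B$, nothing changes if $B$ is occupied. Otherwise, if
$h>0$, the left server moves from $A$ to $B$ and $h$ drops by one, and if
$h=0$, the right server moves from $C$ to $B$.
\end{itemize}
These rules follow by induction, together with the invariant that $h$ is a
nonnegative integer, that the left server coincides with its virtual
counterpart on $A$ or $B$, and that the right server is either on $C$, or on
$B$ with $h=0$. The tie at $h=1$ goes to the left server because $d>1$.

\subsection{The Quality Measure}

\begin{definition}
Let $\ALG_\W(I)$ be the largest cost of \ALG{} on a permutation of $I$, and
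put
\begin{align*}
\cl(\ALG,\ALGB)&=\sup\{c \mid \exists b\;\forall I\colon
   \ALG_\W(I)\geq c\,\ALGB_\W(I)-b\},\\
\cu(\ALG,\ALGB)&=\inf\{c \mid \exists b\;\forall I\colon
   \ALG_\W(I)\leq c\,\ALGB_\W(I)+b\}.
\end{align*}
The two algorithms are {\em comparable in \ALG's favor} if
$\cu(\ALG,\ALGB)\leq 1$ and $\cl(\ALG,\ALGB)<1$. They are {\em weakly
comparable in \ALG's favor} if they are comparable in \ALG's favor, or
$\cu(\ALG,\ALGB)<\infty=\cu(\ALGB,\ALG)$, or
$\cu(\ALG,\ALGB)\in o(\cu(\ALGB,\ALG))$ as a parameter such as $d$ grows.
An algorithm \ALGB{} is {\em optimal} if none of this holds for any~\ALG.
\end{definition}

Every algorithm has unbounded cost on the sequences $(ABC)^n$. Hence only
positive $c$ occur in the definition of $\cu$, and
$\cu(\ALG,\ALGB)\geq\cl(\ALG,\ALGB)=1/\cu(\ALGB,\ALG)$. Each of the three ways
of favoring \ALG{} therefore requires $\cu(\ALG,\ALGB)<\cu(\ALGB,\ALG)$, the
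third for large values of the parameter. Thus, \ALGB{} is optimal provided
that
\begin{equation}
\label{criterion}
\cu(\ALGB,\ALG)\leq\cu(\ALG,\ALGB)\quad\text{for every algorithm }\ALG.
\end{equation}

\section{Relative Worst Order Analysis}

For a sequence $I$ with $n_A$, $n_B$, and $n_C$ requests to the three points,
let
\[
m(I)=\min\left\{\frac{n_A}{d},\;\frac{n_B}{d+1},\;n_C\right\}.
\]
Informally, $m(I)$ is the number of copies of $(BA)^dBC$ that $I$ can supply,
and each copy costs \LDC{} $4d$. We need only an upper bound of this form.

\begin{lemma}
\label{upper}
For every sequence $I$, $\LDC_\W(I)\leq 4d\,(m(I)+1)$.
\end{lemma}

\begin{proof}
Run \LDC{} on any permutation of $I$. Suppose that it makes $s$ moves from $A$
to $B$ and $t$ moves from $C$ to $B$. Every other move reverses one of these,
so the cost is at most $2s+2dt$. Each move is caused by a request to its
destination, so $s+t\leq n_B$ and $s\leq n_A+1$.

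The requests to $C$ cut the sequence into $n_C+1$ phases, each starting with
$h=d$. A phase has at most $d$ moves from $A$ to $B$. It has at most one move
from $C$ to $B$, and only after $d$ moves from $A$ to $B$. Hence
$t\leq s/d\leq n_C+1$. It follows that
\[
\frac{2s+2dt}{4d}\;\leq\;\frac{s+t}{d+1}\;\leq\;\frac{s}{d},
\]
since these are the averages of $s/d$ and $t$ that give the larger number,
$s/d$, the weights $\frac12$, $\frac{d}{d+1}$, and $1$. The middle term is at
most $n_B/(d+1)$, and the last is at most both $n_A/d+1$ and $n_C+1$. So the
first is at most $m(I)+1$.
\end{proof}

Next, we make an arbitrary algorithm pay for $m$ on two sequences at once.

\begin{lemma}
\label{lower}
For every algorithm \ALG{} and every sequence $I$, there is a sequence $J$
with
\[
2d\,\bigl(m(I)+m(J)\bigr)\;\leq\;\ALG(J)\;\leq\;\ALG_\W(I).
\]
\end{lemma}

\begin{proof}
Build $J$ from the requests of $I$ by repeating the following round as long as
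unused requests of all three types remain. First request $B$. If \ALG's left
server is then on $B$, request $A$; otherwise its right server is on $B$, and
we request~$C$. Since $J$ is a prefix of a permutation of $I$ and \ALG{} is
online, $\ALG(J)\leq\ALG_\W(I)$.

Suppose there are $x$ rounds $BA$ and $y$ rounds $BC$. The left server starts
on $A$, and in each round $BA$ it stands on $B$ and then on or to the left of
$A$. So it travels at least $2x$. Symmetrically, the right server travels at
least $2dy$. Thus, $\ALG(J)\geq 2x+2dy$.

The three numbers in the definition of $m(J)$ are
\[
\frac{x}{d},\qquad\frac{x+y}{d+1},\qquad y,
\]
and the second lies between the other two. Some type of request was used up,
so one of these numbers also occurs in the definition of $m(I)$. Therefore,
\[
m(I)+m(J)\;\leq\;\max\left\{\frac xd,\,y\right\}+\min\left\{\frac xd,\,y\right\}
\;=\;\frac xd+y\;\leq\;\frac{\ALG(J)}{2d}.\qedhere
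\]
\end{proof}

The theorem follows by combining the two bounds.

\begin{theorem}
\label{main}
For every online algorithm \ALG{} for the baby server problem,
\[
\cu(\LDC,\ALG)\leq\min\{2,\;\cu(\ALG,\LDC)\}.
\]
In particular, \LDC{} is optimal under Relative Worst Order Analysis.
\end{theorem}

\begin{proof}
Given $I$, take $J$ from Lemma~\ref{lower}. Applying Lemma~\ref{upper} to both
sequences gives
\begin{equation}
\label{key}
\LDC_\W(I)+\LDC_\W(J)\;\leq\;2\,\ALG(J)+8d.
\end{equation}
Since $\ALG(J)\leq\ALG_\W(I)$, this shows that $\cu(\LDC,\ALG)\leq 2$.

Now suppose that $\ALG_\W\leq c\,\LDC_\W+b$ on all sequences, where $c>0$.
Then $\LDC_\W(J)\geq(\ALG(J)-b)/c$. Using~\eqref{key} and $2-\frac1c\leq c$,
we get
\begin{equation}
\label{ratio}
\LDC_\W(I)\;\leq\;\Bigl(2-\frac1c\Bigr)\ALG(J)+\frac bc+8d
\;\leq\;c\,\ALG_\W(I)+\frac bc+8d.
\end{equation}
As $I$ was arbitrary, $\cu(\LDC,\ALG)\leq c$. Taking the infimum over $c$
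gives $\cu(\LDC,\ALG)\leq\cu(\ALG,\LDC)$, which is~\eqref{criterion}.
\end{proof}

The proof in~\cite{BIL15} also excludes advantages that are unbounded but too
small to affect a ratio: if $\LDC_\W-\ALG_\W$ is unbounded from above, then so
is $\ALG_\W-\LDC_\W$. This too is contained in~\eqref{key}. Since
$2\,\ALG(J)\leq\ALG_\W(I)+\ALG_\W(J)$, rearranging gives
\begin{equation}
\label{additive}
\ALG_\W(J)-\LDC_\W(J)\;\geq\;\LDC_\W(I)-\ALG_\W(I)-8d.
\end{equation}

\section{Concluding Remarks}

The shorter argument is also sharper. In~\cite{BIL15}, a large advantage $g$
over \LDC{} on one sequence is turned into a disadvantage of $g/(3d)$ on
another. By~\eqref{additive}, the disadvantage is at least $g-8d$. Moreover,
the inequality $\cu(\LDC,\ALG)\leq\cu(\ALG,\LDC)$, shown there for particular
competitors such as the variants of \LDC{} with unequal server
speeds~\cite[Theorem~10]{BIL15}, holds for every online algorithm.

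One can also keep the coefficient $2-\frac1c$ in~\eqref{ratio}. It is
positive, because $\LDC_\W$ is unbounded, and so
\[
\cu(\LDC,\ALG)+\frac{1}{\cu(\ALG,\LDC)}\;\leq\;2.
\]
Equality is attained by algorithms analyzed
in~\cite[Theorems~8 and~9]{BIL15}. The pair
$(\cu(\LDC,\ALG),\cu(\ALG,\LDC))$ is $(2,\infty)$ for the greedy algorithm. It
is $\bigl(\frac{2a}{a+1},\frac{a+1}{2}\bigr)$ for the variant of \LDC{} whose
right virtual server moves $a$ times as fast as the left, where $a$
divides~$d$.

Finally, the proof uses nothing about \LDC{} beyond Lemma~\ref{upper}. Any
online algorithm whose cost exceeds $4d\,m(I)$ by at most a constant is
optimal for the same reason.

\end{document}
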